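\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IR}{{\mathbb R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spann}{span}
\title{Free spaces and local reflexivity without M-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Godefroy--Ozawa characterization of the bounded
approximation property of free spaces by Lipschitz local reflexivity. It rests on
the theorems of Goldstine and Mazur, uses no lifting theorem, and applies to
nonseparable metric spaces as well. We also give a brief proof that the free space
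over a compact metric space can fail the approximation property.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$, and let $\Lip_0(M)$ be the
space of Lipschitz functions $\varphi\colon M\to\IR$ with $\varphi(0)=0$, normed by
the Lipschitz constant. The evaluations $\delta(x)$, $x\in M$, generate a closed
subspace $\fF(M)$ of $\Lip_0(M)^*$, the \emph{free space} over $M$. Its dual is
$\Lip_0(M)$, and $\delta\colon M\to\fF(M)$ is an isometry. We need two basic facts
(see \cite{gk}, \cite{weaver}). A Lipschitz map $f$ from $M$ to a Banach space with
$f(0)=0$ factors as $f=\hat f\circ\delta$ for a unique bounded operator $\hat f$ on
$\fF(M)$, whose norm is the Lipschitz constant of $f$. And if $0\in A\subset M$,
then $\fF(A)$ is isometrically the closed span of $\delta(A)$ in $\fF(M)$. All
Banach spaces are real, and $\Lip^\lambda(M,Y)$ is the set of all
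$\lambda$-Lipschitz maps from $M$ to $Y$.

A Banach space has the approximation property (AP) when some net of finite rank
operators tends to its identity uniformly on compact sets. It has the
$\lambda$-bounded approximation property ($\lambda$-BAP) when these operators can
be taken of norm at most $\lambda$. Godefroy and Ozawa proved (\cite{go},
Theorem~2) that, for separable $M$, the space $\fF(M)$ has the $\lambda$-BAP exactly
when every $1$-Lipschitz map from $M$ to a bidual $Y^{**}$ is a pointwise weak$^*$
limit of $\lambda$-Lipschitz maps into $Y$. The main purpose of this note is to
simplify the proof of that theorem.

In \cite{go}, one implication comes from the principle of local reflexivity. For
the other, which is the substantial one, $\fF(M)$ is written as the quotient of a
space of convergent sequences by an M-ideal with an approximate unit. The bidual of
that space is split, and an iteration modelled on Arveson's \cite{arveson} turns
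approximate liftings of $\delta$ into an exact one. Ch\'avez-Dom\'{\i}nguez
\cite{cd} adapted this strategy to pairs of separable spaces. A related criterion
for compact $M$, in terms of near-extensions of Banach-valued maps from finite
subsets, is due to Godefroy \cite{g1}.

Our observation is that no exact lifting is needed. We test the hypothesis on the
$\ell_1$-sum of the spaces $\fF(A)$, with $A$ finite. Any Lipschitz map into this
sum can be truncated to finitely many coordinates, and this yields the finite rank
operators at once. Reaching a space through the bidual of an $\ell_1$-sum of
finite-dimensional spaces is an idea from Johnson's linear theory
\cite{johnson}, and Mazur's theorem is used here as it is in \cite{go}. For the
easier implication, a few lines on finite metric spaces replace the principle of
local reflexivity. Separability plays no role in either direction.

Section~\ref{sec2} contains this proof. Section~\ref{sec3}, which is independent of
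it, treats the second theorem of \cite{go} and the resulting compact space whose
free space fails AP. There the construction is the known one, and we only shorten
its verification.

\section{Local reflexivity by truncation}\label{sec2}

Fix a pointed metric space $M$ and $\lambda\geq1$. Let $\cA$ be the family of
finite subsets of $M$ containing $0$, directed by inclusion, and put
\[
\cC=\{g\in\Lip^\lambda(M,\fF(M))~;~g(0)=0,\ g(M)\subset\fF(A)
\mbox{ for some }A\in\cA\}.
\]
This set is convex, since $\fF(A)+\fF(B)\subset\fF(A\cup B)$. We start with two
routine lemmas. The first restates the definition of the $\lambda$-BAP.

\begin{lem}\label{lem:bap}
The closures of $\cC$ for pointwise norm convergence and for pointwise weak
convergence coincide. They contain $\delta$ if and only if $\fF(M)$ has the
$\lambda$-BAP.
\end{lem}
\begin{proof}
For $x_1,\dots,x_n\in M$, the set $\{(g(x_k))_{k\leq n}~;~g\in\cC\}$ is convex in
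$\fF(M)^n$, so its weak and norm closures agree by Mazur's theorem. This is the
first assertion.

The operators $\hat g$, $g\in\cC$, are those of norm at most $\lambda$ with range
in some $\fF(A)$, $A\in\cA$. They are norm dense among the finite rank operators
$\sum_k\varphi_k\otimes\mu_k$ of norm at most $\lambda$: multiply by
$1-\epsilon$, then move each $\mu_k$ slightly into $\spann\delta(M)$. Finally, a
bounded net of operators tends to the identity uniformly on compact sets if and
only if it does so at each point of the total set $\delta(M)$.
\end{proof}

The second lemma is an elementary case of Dean's identity
$L(E,Y)^{**}=L(E,Y^{**})$ for finite-dimensional $E$ (\cite{dean}). We prove it
directly.

\begin{lem}\label{lem:fin}
Let $A\in\cA$ and let $Y$ be a Banach space. Every $f\in\Lip^1(A,Y^{**})$ with
$f(0)=0$ is the pointwise weak$^*$ limit of a net of maps $h_j\in\Lip^1(A,Y)$ with
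$h_j(0)=0$.
\end{lem}
\begin{proof}
Let $V$ be the space of maps $A\to Y$ vanishing at $0$, with the Lipschitz norm. It
is isomorphic to a finite power of $Y$, so $V^{**}$ consists of the maps
$A\to Y^{**}$ vanishing at $0$, and its weak$^*$ topology is the pointwise one. The
formula
\[
Dh=\Big(\frac{h(a)-h(b)}{d(a,b)}\Big)_{a\neq b}
\]
embeds $V$ isometrically in a finite $\ell_\infty$-sum of copies of $Y$. Then
$D^{**}$ is also isometric, and it is given by the same formula. Hence the norm of
$V^{**}$ is the Lipschitz constant, and Goldstine's theorem applies to $f$.
\end{proof}

\begin{thm}\label{thm:main}
For any pointed metric space $M$ and any $\lambda\geq1$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $\fF(M)$ has the $\lambda$-BAP.
\item[(ii)] For every Banach space $Y$, each $f\in\Lip^1(M,Y^{**})$ is the
pointwise weak$^*$ limit of a net in $\Lip^\lambda(M,Y)$.
\end{enumerate}
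\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Let $L$ be the pointwise weak$^*$ closure of
$\Lip^\lambda(M,Y)$ among the maps $M\to Y^{**}$. Since $Y$ is weak$^*$ dense in
$Y^{**}$, adding a constant from $Y^{**}$ preserves $L$, and we may suppose that
$f(0)=0$. Let $g\in\cC$ take its values in $\fF(A)$, and let $(h_j)$ be given by
Lemma~\ref{lem:fin} for $f|_A$. The maps $\hat h_j\circ g$ belong to
$\Lip^\lambda(M,Y)$. They tend to $\hat f\circ g$ pointwise weak$^*$, because each
$g(x)$ is a linear combination of the $\delta(a)$, $a\in A$. So
$\hat f\circ g\in L$ for all $g\in\cC$, and Lemma~\ref{lem:bap} gives
$f=\hat f\circ\delta\in L$.

(ii)$\Rightarrow$(i). Consider the space and the contraction
\[
Y=\Big(\bigoplus_{A\in\cA}\fF(A)\Big)_{\ell_1},\qquad
Q\colon Y\to\fF(M),\quad Qy=\sum_{A\in\cA}y_A,
\]
and let $J_A\colon\fF(A)\to Y$ be the coordinate isometries. Choose an ultrafilter
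$\cU$ on $\cA$ containing all the sets $\{A~;~x\in A\}$, $x\in M$. For $A\ni x$ the
vector $J_A\delta(x)$ has norm $d(x,0)$, so we can define
\[
f(x)=w^*\mbox{-}\lim_{A\to\cU}J_A\delta(x)\in Y^{**}.
\]
Then $f(0)=0$, and $f$ is $1$-Lipschitz by weak$^*$ lower semicontinuity of the
norm. As $QJ_A\delta(x)=\delta(x)$, we have $Q^{**}\circ f=\delta$.

By (ii), some net $(f_i)$ in $\Lip^\lambda(M,Y)$ tends to $f$ pointwise weak$^*$.
Subtracting $f_i(0)$, which tends weakly to $0$, we arrange that $f_i(0)=0$. From
$Q^{**}\circ f=\delta$ we get
\[
Q\circ f_i\longrightarrow\delta\quad\mbox{pointwise weakly.}
\]
For finite $S\subset\cA$, the truncation $Q_Sy=\sum_{A\in S}y_A$ is a contraction
with range in $\fF(\{0\}\cup\bigcup S)$, so $Q_S\circ f_i\in\cC$. Moreover
$Q_Sy\to Qy$ for each $y\in Y$ as $S$ increases. Thus every $Q\circ f_i$ lies in
the pointwise weak closure of $\cC$, and therefore so does $\delta$.
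Lemma~\ref{lem:bap} gives (i).
\end{proof}

\begin{rem}
When $M$ is separable, it suffices to check (ii) for separable $Y$. Indeed, replace
$\cA$ in the definition of $Y$ by an increasing sequence of finite sets with dense
union. The same formula defines $f$ on that union. It extends by continuity to $M$,
still with $Q^{**}\circ f=\delta$, and the rest of the proof is unchanged.
\end{rem}

Godefroy and Kalton showed that an arbitrary Banach space $X$ has the
$\lambda$-BAP if and only if $\fF(X)$ has it (\cite{gk}, Theorem~5.3). Taking $M=X$
therefore extends Corollary~3 of \cite{go} to nonseparable spaces.

\begin{cor}
Let $X$ be any Banach space. Then $X$ has the $\lambda$-BAP if and only if, for
every Banach space $Y$, the pointwise weak$^*$ closure of $\Lip^\lambda(X,Y)$
contains $\Lip^1(X,Y^{**})$.
\end{cor}

\section{Compact sets and the failure of AP}\label{sec3}

The next statement is Theorem~4 of \cite{go}. The operator $R$ in its proof is the
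cube average of \cite{gk}, localized as in \cite{dl} and \cite{go}. Its norm is
estimated in \cite{go} by approximating Lipschitz functions with
G\^ateaux-differentiable ones, and in \cite{hlp} (following Godefroy) by
finite-dimensional mollification. Gaussian measures give another proof for open
convex sets (\cite{ck}, Proposition~4.1). We differentiate the averaged Dirac map
instead, which needs only the fundamental theorem of calculus and takes place
inside $\fF(C)$. Viewing the lifting as the derivative of a convolution of $\delta$
is not new (see the survey \cite{g2} for background), and the regularity of cube
averages is also exploited in the proof of Theorem~C of \cite{jung}.

\begin{thm}\label{thm:compl}
If a closed convex set $C\ni0$ spans a dense subspace of a separable Banach space
$X$, then $\fF(C)$ has a $1$-complemented subspace isometric to $X$.
\end{thm}
\begin{proof}
Take a dense sequence $(c_j)_{j\geq1}$ in $C$ and put
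$x_j=c_j/(3\cdot2^j(1+\|c_j\|))$. The $x_j$ span a dense subspace of $X$, and
$\sigma(u)=\sum_ju_jx_j$ is a continuous map from $[0,3]^{\IN}$ into $C$. Let $m$
be the product Lebesgue measure on $[1,2]^{\IN}$. For $s\in(-1,1)^n$, completed by
zeros to a sequence, define the Bochner integral
\[
\Phi_n(s)=\int_{[1,2]^{\IN}}\delta(\sigma(t+s))\,dm(t)\in\fF(C).
\]
Let $\beta\colon\fF(C)\to X$ be the contraction which linearizes the inclusion of
$C$ in $X$. Since $\delta$ is isometric and $\beta\delta(x)=x$,
\begin{equation}\label{eq:phi}
\|\Phi_n(s)-\Phi_n(0)\|\leq\Big\|\sum_{j\leq n}s_jx_j\Big\|,\qquad
\beta\big(\Phi_n(s)-\Phi_n(0)\big)=\sum_{j\leq n}s_jx_j.
\end{equation}

Integrating first in the variables $t_j$, $j>n$, we see that $\Phi_n(s)$ is the
integral over the box $s+[1,2]^n$ of a fixed continuous function
$[0,3]^n\to\fF(C)$. So $\partial_j\Phi_n(s)$ exists and is the difference of the
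integrals of that function over two opposite faces of the box. This is continuous
in $s$, hence $\Phi_n$ is of class $C^1$. The vector $\mu_j=\partial_j\Phi_n(0)$
does not depend on $n\geq j$, because $\Phi_{n+1}(s,0)=\Phi_n(s)$.

Given $a\in\IR^n$, put $s=\tau a$ in \eqref{eq:phi}, divide by $\tau$ and let
$\tau\downarrow0$. We obtain
\[
\Big\|\sum_{j\leq n}a_j\mu_j\Big\|\leq\Big\|\sum_{j\leq n}a_jx_j\Big\|,\qquad
\beta\Big(\sum_{j\leq n}a_j\mu_j\Big)=\sum_{j\leq n}a_jx_j.
\]
The inequality shows that $x_j\mapsto\mu_j$ extends to a well-defined linear
contraction $R\colon X\to\fF(C)$, and the equality that $\beta R=\id_X$. Hence $R$
is an isometry and $R\beta$ is a contractive projection onto its range.
\end{proof}

Corollary~5 of \cite{go} now follows as in that paper.

\begin{cor}
For some compact metric space $K$, the free space $\fF(K)$ does not have AP.
\end{cor}
\begin{proof}
By Enflo's theorem \cite{enflo}, there is a separable Banach space $X$ without AP.
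Let $K$ be the closed convex hull of a null sequence with dense span in $X$. It is
compact and contains $0$. Since AP passes to complemented subspaces,
Theorem~\ref{thm:compl} shows that $\fF(K)$ cannot have it.
\end{proof}

H\'ajek, Lancien and Perneck\'a \cite{hlp} have shown that such a $K$ can even be
chosen homeomorphic to the Cantor set.

\end{document}
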